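\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{xcor}{Corollary}
\newtheorem*{prob}{Problem A}
\theoremstyle{definition}
\newtheorem*{xrem}{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\bf A}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bmm}{{\bf m}}
\newcommand{\oo}{{\mathfrak o}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Ad}{{\rm Ad}}

\begin{document}

\title[The period of the Fourier-Jacobi coefficients]{The period of the Fourier-Jacobi coefficients of the Duke-Imamo{\=g}lu-Ikeda lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I_n(h)$ be the Duke-Imamo{\=g}lu-Ikeda lift of a Hecke eigenform $h$ of half-integral weight. Katsurada and Kawamura expressed $\langle I_n(h),I_n(h)\rangle/\langle h,h\rangle$ by special values of $L$-functions. We extend their formula to the Fourier-Jacobi coefficient of $I_n(h)$ of an arbitrary index of size $r<n$, their theorem being the case $r=0$. We deduce this from a period relation for all cuspidal representations of Ikeda type, in every degree $n\ge2$ and over every number field, with no condition at the archimedean or ramified places. It follows that the periods of the Fourier-Jacobi coefficients of $I_n(h)$ satisfy the Ramanujan-Petersson bound if and only if $r\le n/2$.
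\end{abstract}
\subjclass[2020]{Primary 11F67, 11F46, 11F50, 11F70}
\maketitle

\section{Introduction}

The period, or Petersson norm, of a lifted cusp form is expected to differ from the period of the original form by special values of $L$-functions. Let $k$ and $n$ be positive even integers. Let $h$ be a cuspidal Hecke eigenform of weight $k-n/2+1/2$ in the Kohnen plus space, $f$ the corresponding primitive form of weight $2k-n$, and $I_n(h)$ the lift of degree $n$ and weight $k$ constructed by Ikeda \cite{Ik1}. Katsurada and Kawamura \cite{KK2} proved Ikeda's conjecture \cite{Ik2} that $\langle I_n(h),I_n(h)\rangle/\langle h,h\rangle$ is an explicit elementary multiple of
\[
L(k,f)\,\zeta(2)\,L(3,f,\Ad)\,\zeta(4)\cdots L(n-1,f,\Ad)\,\zeta(n).
\]
Between $I_n(h)$ and its Fourier coefficients lie the Fourier-Jacobi coefficients $\phi_S$, indexed by the positive definite half-integral matrices $S$ of size $r$. For $r=0$ this is the lift itself. Ikeda's conjecture is thus the first case of the following problem.

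\begin{prob}
Determine $\langle\phi_S,\phi_S\rangle/\langle h,h\rangle$ for every $r$ and every $S$. Do the same for lifts of any level and any archimedean type, over any number field.
\end{prob}

For $n=2$ and level one, the answer is due to Kohnen and Skoruppa \cite{KS}. For general $n$, the cases $r=0,1$ are settled by \cite{KK1} and \cite{KK2}. Hayashida \cite{Ha} computed a generating series which corresponds to the indices of size two representing $1$, and Katsurada and Kim \cite{KKim} computed the one for $r=n$. Over number fields, there is Waldspurger's formula in degree one (cf. \cite{BM}, \cite{Q1}), and Qiu \cite{Q2} treated Bessel periods in degree two. Hilbert-Siegel lifts were constructed by Ikeda and Yamana \cite{IY}, and the period of their unitary analogue was studied by Higashitani \cite{Hi}. Ikeda's conjecture on the Ikeda-Miyawaki lift (cf. \cite{Ik2}, \cite{IKK}) extends the case $r=0$ in another direction, which is not considered here.

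In this paper we solve Problem A. Put $m=n-r$. We prove that, up to an explicit elementary factor,
\[
\frac{\langle\phi_S,\phi_S\rangle}{\langle h,h\rangle}
=\det(2S)^{k-(r+1)/2}\,\Phi(S)\,L(k-r/2,f,\chi_S)\prod_{\substack{2\le j\le m\\ j\ {\rm even}}}\zeta(j)\prod_{\substack{2\le j\le m\\ j\ {\rm odd}}}L(j,f,\Ad)
\]
(cf. Theorem 2.1). Here the twisted $L$-value is omitted if $r$ is odd, and $\Phi(S)$ is a product of finite sums of local Siegel series. This is a special case of Theorem 2.2, which applies to every cuspidal representation of $Sp_n$, or of its double cover, that has the local components of an Ikeda lift at almost all places. The base field is arbitrary, and the forms need not be holomorphic.

The proof in \cite{KK2} evaluates a whole Rankin-Selberg series through a long computation with formal power series. Our proof does not use \cite{KK1} or \cite{KK2}. It lowers the size of $S$ by one at a time, much as in Weil's inductive computation of Tamagawa numbers. In Section 3 we recall Waldspurger's formula and express the period of $\phi_S$ as a mean value of periods with index of size $r+1$. In Section 4 we separate off the unramified places, and show that what remains of a Fourier coefficient depends only on the local class of its index. In Section 5 we compute the unramified factors by counting isotropic vectors. In Section 6 we carry out the induction and prove the results of Section 2. The shape of Theorem 2.2, with local factors defined by matrix coefficients, follows that of Lapid and Mao \cite{LM}.

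\medskip
\noindent{\bf Notation.}
Let $K$ be a number field, $\A$ its adele ring, and $\psi$ a non-trivial character of $\A/K$. For a finite place $v$, let $\oo_v$ be the ring of integers, $q=q_v$ the order of the residue field, and $\nu$ the valuation. For a finite set $\Sigma$ of places containing the infinite ones, put $K_\Sigma=\prod_{v\in\Sigma}K_v$, and let $\oo_\Sigma$ be the ring of $\Sigma$-integers. We give $[H]=H(K)\backslash H(\A)$ volume one.

Let $\Sym_r(R)$ be the set of symmetric matrices of size $r$ over $R$, and $\Sym_r(R)^\times$ the subset of invertible ones. We write $S[g]={}^tgSg$, and $S\perp S'$ for the block diagonal sum. We write $T\supset S$ if $S$ is the upper left block of $T$. The measure on $K_v$ is self-dual for $\psi_v$. For indices we use the measure $dT=\prod_i dT_{ii}\prod_{i<j}d(2T_{ij})$, and in $\int_{T\supset S}dT$ the entries of $S$ are left out. For a Hermitian form $B$ put $B(u)=B(u,u)$. In $Sp_n\subset GL_{2n}$ put
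\[
\bn(z)=\begin{pmatrix}1&z\\0&1\end{pmatrix},\qquad \bmm(g)=\begin{pmatrix}g&0\\0&{}^tg^{-1}\end{pmatrix},
\]
where matrices $z$ and $g$ of size $r<n$ stand for $z\perp0$ and $g\perp1$. The same symbols denote lifts to the double cover $Mp_n$, the lift of $\bn(z)$ being the canonical one. Throughout, $m=n-r$.

\section{The period relations for the Fourier-Jacobi coefficients}

Let $v$ be a finite place at which $\psi_v$ is unramified. For a half-integral matrix $S$ of size $r$ over $\oo_v$, the local Siegel series is
\[
b_v(S,X)=\sum_{R\in\Sym_r(K_v)/\Sym_r(\oo_v)}\psi_v(\tr\,SR)X^{e(R)},\qquad q^{e(R)}=[R\oo_v^r+\oo_v^r:\oo_v^r].
\]
If $S$ is non-singular, there is a polynomial $F_v(S,X)$ such that
\begin{equation}\label{bF}
b_v(S,X)=F_v(S,X)\,\frac{(1-X)\prod_{i=1}^{[r/2]}(1-q^{2i}X^2)}{1-\xi_v(S)q^{r/2}X}
\end{equation}
(cf. \cite{Ki}, \cite{Sh}). Here $\xi_v(S)=0$ for odd $r$. For even $r$ it is $1$, $-1$ or $0$ according as $K_v(((-1)^{r/2}\det S)^{1/2})$ is $K_v$, an unramified quadratic extension or a ramified one. An explicit formula for $F_p$ is given in \cite{Kat}. We put $b_v=F_v=0$ if $S$ is not half-integral.

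For a non-singular $D\in M_r(\oo_v)$, let $\sigma_m(D)$ be the number of $m$-tuples which generate the module $\oo_v^r/D\oo_v^r$. Given $\alpha_v\in\C^\times$ and an even $n\ge r$, put $X_\pm=\alpha_v^{\pm1}q^{-(n+1)/2}$ and
\begin{equation}\label{Phi}
\Phi_v(S)=\sum_{D}\sigma_m(D)\,|\det D|_v^{2m}\,F_v(S[D^{-1}],X_+)\,F_v(S[D^{-1}],X_-),
\end{equation}
where $D$ runs over the non-singular matrices in $GL_r(\oo_v)\backslash M_r(\oo_v)$. The sum is finite, and it equals $1$ if $\det(2S)$ is a unit. For odd $n$ we define $\Phi_v(S)$ to be $\Phi_v((-1)\perp S)$, formed with $n+1$ in place of $n$.

Let $k,n,h$ and $f$ be as in Section 1. Put $l=k-n/2$, and let $\alpha_p$ be the Satake parameter of $f$, so that $|\alpha_p|=1$. As in \cite{KK2}, the $T$-th Fourier coefficient of $I_n(h)$ is
\begin{equation}\label{Ik}
c(T)=c_h(|{\mathfrak d}|)\,{\mathfrak f}^{\,l-1/2}\prod_p\alpha_p^{-\nu_p({\mathfrak f})}F_p(T,X_+),
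\end{equation}
where $(-1)^{n/2}\det(2T)={\mathfrak d}{\mathfrak f}^2$ with a fundamental discriminant ${\mathfrak d}$. For $w'$ of size $r$ write
\[
I_n(h)\begin{pmatrix}w'&z\\{}^tz&w\end{pmatrix}=\sum_S\phi_S(w,z)e^{2\pi i\,\tr(Sw')}.
\]
With $w=u+iv$ and $z=x+iy$, put
\[
\langle\phi_S,\phi_S\rangle=\int|\phi_S(w,z)|^2(\det v)^{k-n-1}e^{-4\pi\,\tr(Syv^{-1}\,{}^ty)}\,du\,dv\,dx\,dy,
\]
the integral being over a fundamental domain for the Jacobi modular group. The Petersson integral $\langle h,h\rangle$ carries the usual factor $1/6$. Put $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$ and
\[
\widetilde\Lambda_j=\begin{cases}\Gamma_\C(j)\zeta(j)&(j\text{ even}),\\ \Gamma_\C(j)\Gamma_\C(j+2l-1)L(j,f,\Ad)&(j\text{ odd}).\end{cases}
\]
Put $\Lambda_m(\chi)=\Gamma_\C(l+m/2)L(l+m/2,f,\chi)$ for even $m$, and $\Lambda_m(\chi)=1$ for odd $m$. For any $n$, let $\chi_S$ be the primitive quadratic (or trivial) character attached to $(-1)^{[n/2]-[m/2]}\det S$.

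\begin{thm}
Let $0\le r<n$, and let $S$ be any positive definite half-integral matrix of size $r$. Then
\[
\frac{\langle\phi_S,\phi_S\rangle}{\langle h,h\rangle}=2^{a}\det(2S)^{k-(r+1)/2}\,\Lambda_m(\chi_S)\prod_{j=2}^m\widetilde\Lambda_j\ \prod_p\Phi_p(S),
\]
where
\[
a=\begin{cases}-(m-3)l-m-rm/2+\delta_{r,0}&(r\text{ even}),\\ -(m-2)l-m+1-(r+1)m/2&(r\text{ odd}).\end{cases}
\]
\end{thm}

For $r=0$ this is the main theorem of \cite{KK2}. The analogue of the Ramanujan-Petersson bound is $\langle\phi_S,\phi_S\rangle\ll(\det S)^{k-(r+1)/2+\epsilon}$, and the theorem decides when it holds.

\begin{xcor}
Fix $n$ and $h$.

{\rm (1)} If $1\le r\le n/2$, then $\langle\phi_S,\phi_S\rangle=(\det S)^{k-(r+1)/2+o(1)}$ as $\det S\to\infty$.

{\rm (2)} If $n/2<r<n$, there is a sequence of $S$ with $\det S\to\infty$ and
\[
\langle\phi_S,\phi_S\rangle\gg(\det S)^{k-(r+1)/2+(r-n/2)^2/r}.
\]
\end{xcor}

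Now let $K$ be arbitrary, and let $n\ge2$ be of either parity. Let $\omega_\psi$ be the Weil representation of $Mp_1$ in which $\bn(z)$ acts by $\psi(zx^2)$, and define the genuine character $\gamma_\psi$ by $\omega_\psi(\bmm(a))\phi(x)=\gamma_\psi(a)|a|^{1/2}\phi(xa)$. For a character $\mu$ of $K_v^\times$, let ${\mathcal I}_n(\mu)$ be the representation obtained by normalized induction from the character $\mu\circ\det$ ($n$ even) or $(\mu\gamma_\psi)\circ\det$ ($n$ odd) of the Siegel parabolic subgroup.

Let $\tau$ be a cuspidal automorphic representation of $PGL_2(\A)$. Let $\Pi$ be the space of smooth vectors of an irreducible cuspidal representation of $Sp_n(\A)$ ($n$ even) or of $Mp_n(\A)$ ($n$ odd). We say that $\Pi$ is of {\it Ikeda type}, attached to $\tau$, if there is a finite set $\Sigma$ such that
\[
\tau_v\simeq\mu_v\times\mu_v^{-1},\qquad \Pi_v\simeq{\mathcal I}_n(\mu_v)\qquad(v\notin\Sigma).
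\]
We take $\Sigma$ to contain the infinite and dyadic places and those where $\psi$ or $\tau$ ramifies. In \eqref{Phi} we let $\alpha_v$ be the value of $\mu_v$ at a prime element. Then $q^{-1/4}\le|\alpha_v|\le q^{1/4}$ by \cite{GJ}. Put
\[
\LL_m(\tau)=L\Bigl(\frac{m+1}2,\tau\Bigr)\prod_{\substack{1\le j\le m\\ j\ {\rm odd}}}L(j,\tau,\Ad)\prod_{\substack{1\le j\le m\\ j\ {\rm even}}}\zeta_K(j)\ \prod_{j=1}^m\zeta_K(2j)^{-1},
\]
where the first factor is omitted for odd $m$. We write $\LL_{m,v}$ for the local factor, and $\LL_m^\Sigma$ for the value with the factors in $\Sigma$ removed.

Let $J_r=H_r\rtimes Sp_m$ be the subgroup of $Sp_n$ fixing the first $r$ basis vectors $e_1,\dots,e_r$. The Heisenberg group $H_r$ has center $Z_r=\bn(\Sym_r)$. For $\varphi,\varphi'\in\Pi$ and $S\in\Sym_r(K)$ put
\[
\varphi_S(g)=\int_{[Z_r]}\varphi(\bn(z)g)\psi(-\tr\,Sz)\,dz,\qquad B_S(\varphi,\varphi')=\int_{[J_r]}\varphi_S(g)\overline{\varphi'_S(g)}\,dg.
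\]
Thus $B_S$ is the Petersson product $\langle\ ,\ \rangle$ if $r=0$, and $B_S(\varphi)=|\varphi_S(1)|^2$ if $r=n$.

\begin{thm}
Let $\Pi$ be of Ikeda type, let $\varphi\in\Pi$ be fixed by $Sp_n(\oo_v)$ for all $v\notin\Sigma$, and let $0\le r\le n$. There is a unique continuous integrable function $S\mapsto Q_S(\varphi)$ on $\Sym_r(K_\Sigma)^\times$ such that
\[
\langle\bn(z)\varphi,\varphi\rangle=\int Q_S(\varphi)\,\psi(\tr\,Sz)\,dS\qquad(z\in\Sym_r(K_\Sigma)).
\]
For every $S\in\Sym_r(K)^\times$ we have
\[
B_S(\varphi)=2^{-\delta_{r,n}}\,\frac{\LL_m^\Sigma(\tau\otimes\chi_S)}{\LL_n^\Sigma(\tau)}\,Q_S(\varphi)\prod_{v\notin\Sigma}\Phi_v(S).
\]
\end{thm}

\begin{xrem}
For factorizable $\varphi$, the ratio $Q_S(\varphi)/\langle\varphi,\varphi\rangle$ is the product over $\Sigma$ of the Fourier transforms of normalized local matrix coefficients. For $r=n-1$, $B_S(\varphi)$ is a Petersson norm of forms of half-integral weight and degree one, by \eqref{theta} below. This case is therefore the period relation of \cite{KK2} for an arbitrary $\Pi$ of Ikeda type.
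\end{xrem}

\section{The Rankin-Selberg method for Fourier-Jacobi coefficients}

The form $B_S$ is $J_r(\A)$-invariant. For $z\in\Sym_r(\A)$ and $\gamma\in GL_r(K)$ we have
\begin{equation}\label{eqv}
B_S(\bn(z)\varphi,\varphi')=\psi(\tr\,Sz)B_S(\varphi,\varphi'),\qquad B_S(\bmm(\gamma)\varphi)=B_{S[\gamma]}(\varphi).
\end{equation}
Let $B$ be a continuous positive semi-definite form invariant under $Z_j(K_\Sigma)$. By Bochner's theorem, $B(\bn(z)u,u)=\int\psi(\tr\,Tz)\,d\rho(T)$ for a finite measure $\rho$ on $\Sym_j(K_\Sigma)$. We call $\rho$ the {\it spectral measure} of $u$ for $B$ and $Z_j$.

Let $S$ be non-singular. For an $r\times m$ matrix $x$ put $\hat x=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. Each $T\supset S$ of size $n$ is uniquely of the form $(S\perp\Xi)[\hat x]$, and $dT=|\det2S|^m\,dx\,d\Xi$.

We recall the theta decomposition (cf. \cite{Ik0}). The part of $L^2([J_r])$ on which $Z_r$ acts by $\psi(\tr\,Sz)$ is the tensor product of the Schr\"odinger-Weil representation $\omega_S$ on $L^2(M_{r,m}(\A))$ and the part of $L^2([Mp_m])$ of the appropriate parity. The smooth vector $\varphi_S$ corresponds to a Schwartz function $x\mapsto h_{\bmm(\hat x)\varphi}$, where $h_\varphi$ is a smooth vector of $L^2([Mp_m])$ whose $\Xi$-th Fourier coefficient at $1$ is $\varphi_{S\perp\Xi}(1)$. We have
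\begin{equation}\label{theta}
B_S(\varphi,\varphi')=\int_{M_{r,m}(\A)}\langle h_{\bmm(\hat x)\varphi},h_{\bmm(\hat x)\varphi'}\rangle\,dx.
\end{equation}
Let $\rho_x$ be the spectral measure of $h_{\bmm(\hat x)\varphi}$ on $\Sym_m(K_\Sigma)$. Since $\bmm(\hat x)\bn(z)=\bn(\hat xz\,{}^t\hat x)\bmm(\hat x)$, we obtain for $z\in\Sym_n(K_\Sigma)$
\begin{equation}\label{theta2}
B_S(\bn(z)\varphi,\varphi)=\int_{M_{r,m}(\A)}\int\psi\bigl(\tr((S\perp\Xi)[\hat x]z)\bigr)\,d\rho_x(\Xi)\,dx.
\end{equation}
Suppose that $v\notin\Sigma$, that $S$ is unimodular at $v$, and that $\varphi$ is spherical at $v$. Then $h_{\bmm(\hat x)\varphi}$ vanishes unless $x_v$ is integral. For integral $x_v$ it is independent of $x_v$ and spherical at $v$.

\begin{thm}[Waldspurger's formula]
Let $\tau'$ be a cuspidal representation of $PGL_2(\A)$, with $\tau_v'\simeq\mu'_v\times\mu_v'^{-1}$ unramified for $v\notin\Sigma$. Let $h$ be a genuine smooth vector in $L^2([Mp_1])$ which, for all $v\notin\Sigma$, is spherical with the Hecke eigenvalues of ${\mathcal I}_1(\mu_v')$. Then its spectral measure is $W_\xi(h)\,d\xi$, where $W_\xi(h)$ is continuous in $\xi\in K_\Sigma^\times$ and in $h$. For $\xi\in\oo_\Sigma^\times$ we have
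\[
|h_\xi(1)|^2=\frac12\,\frac{\LL_0^\Sigma(\tau'\otimes\chi_\xi)}{\LL_1^\Sigma(\tau')}\,W_\xi(h),
\]
where $\chi_\xi$ is the quadratic character attached to $\xi$.
\end{thm}

For $h$ in an irreducible representation this is the Whittaker period formula of \cite{Q1} (see also \cite{BM}). In general $h$ is orthogonal to the continuous spectrum, being a Hecke eigenvector. By \cite{Wa} it then lies in the finite multiplicity free sum of the members of the Waldspurger packet of $\tau'$. At most one member has a non-zero $\xi$-th coefficient, so the formula holds on the whole sum.

The next proposition replaces taking the residue of a Rankin-Selberg series. For a real $t>0$, placed diagonally at the infinite places, put $a_t=1_r\perp t$. Here $x$ denotes a column of length $r$, so that $\hat x$ has size $r+1$.

\begin{prop}
Let $r<n$ and $S\in\Sym_r(K)^\times$. Define a measure $\rho^t$ on $\Sym_{r+1}(K_\Sigma)$ by
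\[
\int\phi\,d\rho^t=\sum_{\xi\in K}\int_{\A^r}\phi\bigl((S\perp\xi)[\hat xa_t]\bigr)\,B_{S\perp\xi}(\bmm(\hat xa_t)\varphi)\,dx.
\]
As $t\to0$, $\rho^t$ converges weakly to the spectral measure of $\varphi$ for $B_S$ and $Z_{r+1}$.
\end{prop}

\begin{proof}
Let $R\subset J_r$ be the inverse image of the stabilizer of $e_{r+1}$ in $Sp_m$. It is the semidirect product of $J_{r+1}$ and the group of the $\bmm(\hat x)$. For $z\in\Sym_{r+1}(K_\Sigma)$, the function $\Psi=(\bn(z)\varphi)_S\,\overline{\varphi_S}$ is bounded and uniformly continuous on $[J_r]$. Expanding horospheres equidistribute in $[Sp_m]$, by mixing \cite{HM} and strong approximation. Applying this to the average of $\Psi$ over $[H_r]$, we get
\[
\int_{[R]}\Psi(g\,\bmm(a_t))\,dg\longrightarrow B_S(\bn(z)\varphi,\varphi).
\]
By Parseval's identity on $[Z_{r+1}]$, the left side equals
\[
\int_{K^r\backslash\A^r}\ \sum_{T\supset S}\psi(\tr(T[\hat xa_t]z))\,B_T(\bmm(\hat xa_t)\varphi)\,dx,
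\]
where $T\in\Sym_{r+1}(K)$. Write $T=(S\perp\xi)[\hat y]$ with $y\in K^r$, and unfold by \eqref{eqv}. The result is the Fourier transform of $\rho^t$ at $z$. L\'evy's continuity theorem now gives the assertion.
\end{proof}

\section{Reduction to local computations}

Let $v$ be a finite place, which is not dyadic if $n$ is odd. Suppose that $\psi_v$ and $\mu_v$ are unramified, and that $\mu_v\times\mu_v^{-1}$ is unitary and irreducible. Then, for every $j\ge1$ and every $\chi$ with $\chi^2=1$, the representation ${\mathcal I}_j(\mu_v\chi)$ is irreducible and unitarizable. Indeed, the points of reducibility have real part in $1/2+\Z$, by results of Kudla and Rallis \cite{KR} and of Sweet (cf. \cite{GI}). The following lemma is known (cf. \cite{IY}, \cite{At}), and we recall the argument to fix the twist.

\begin{lem}
For $S\in\Sym_r(K_v)^\times$, the largest quotient of ${\mathcal I}_n(\mu_v)$ on which $Z_r$ acts by $\psi_v(\tr\,Sz)$ is the irreducible admissible $J_r$-module $\omega_S\otimes{\mathcal I}_m(\mu_v\chi_S)$.
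\end{lem}

\begin{proof}
View ${\mathcal I}_n(\mu_v)$ as a space of sections over the variety of Lagrangian subspaces, and identify $Z_r$ with the symmetric square of $V=\langle e_1,\dots,e_r\rangle$. A Lagrangian containing a non-zero $w\in V$ is fixed by the subgroup $w\cdot V$, on which our character is non-trivial. Hence only the Lagrangians meeting $V$ trivially contribute. They form one $J_r$-orbit. Its stabilizer is generated by a Siegel parabolic subgroup of $Sp_m$ and a Lagrangian subgroup of $H_r$. Induction in stages gives the tensor product of $\omega_S$ and a degenerate principal series. The factor $\omega_S$ absorbs the character $\gamma_\psi^r\,(\det S,\cdot)_v\,|\cdot|^{r/2}$. Since $\gamma_\psi^2=(-1,\cdot)_v$, the other factor is ${\mathcal I}_m(\mu_v\chi_S)$.
\end{proof}

Give the spherical vector $u_v^0\in{\mathcal I}_n(\mu_v)$ norm one. The pairing of ${\mathcal I}_n(\mu_v)$ with its contragredient is integration over the open cell $\Sym_n(K_v)$. There the sections of the two representations are $O(|X_+|^{e(z)})$ and $O(|X_-|^{e(z)})$. For the zero matrix $0_j$ of size $j$, the series $b_v(0_j,X)$ converges for $|X|<q^{-j}$, and (cf. \cite{Ki}, \cite{Sh})
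\begin{equation}\label{b0}
b_v(0_j,X)=\frac{1-X}{1-q^jX}\prod_{i=1}^{[j/2]}\frac{1-q^{2i}X^2}{1-q^{2j+1-2i}X^2},\qquad b_v(0_j,q^{-j-1})=\prod_{i=1}^j(1+q^{-i}).
\end{equation}
As $|X_\pm|^2<q^{-n}$, the sections are square integrable on the open cell. By Plancherel's theorem we may therefore write, for each $r\le n$,
\[
\langle\bn(z)u,u'\rangle=\int_{\Sym_r(K_v)}B_{S,v}(u,u')\,\psi_v(\tr\,Sz)\,dS.
\]
The density is invariant under an open subgroup of $GL_r(\oo_v)$, so we may take it locally constant on $\Sym_r(K_v)^\times$. This determines it there. Consequently $B_{S,v}$ is a positive semi-definite $J_r$-invariant form which factors through the quotient in Lemma 4.1, and
\begin{equation}\label{loc}
B_{S,v}(\bmm(g)u)=|\det g|_v^{r+1}B_{S[g],v}(u),\qquad B_{S,v}=\int_{T\supset S}B_{T,v}\,dT
\end{equation}
for $T$ of any fixed size. If $B_{S,v}(u)=0$, then the spectral measure of $u$ vanishes near $S$, so $u$ has image zero in that quotient. Hence $B_{S,v}\ne0$.

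Put $\beta_v(S)=B_{S,v}(u_v^0)$. The following theorem is proved in Section 5.

\begin{thm}
For $S\in\Sym_r(K_v)^\times$ we have
\[
\beta_v(S)=\frac{\LL_{m,v}(\tau\otimes\chi_S)}{\LL_{n,v}(\tau)}\,\Phi_v(S).
\]
\end{thm}

Write $\Pi=\Pi_\Sigma\otimes\Pi^\Sigma$. For $S\in\Sym_r(K)^\times$ and $u'=\otimes u_v\in\Pi^\Sigma$ put
\[
B_S^\Sigma(u')=\frac{\LL_m^{\Sigma'}(\tau\otimes\chi_S)}{\LL_n^{\Sigma'}(\tau)}\prod_{v\in\Sigma'\setminus\Sigma}B_{S,v}(u_v).
\]
By Theorem 4.2 this is independent of the sufficiently large set $\Sigma'$. If $r<n$, it is the absolutely convergent product of all the $B_{S,v}(u_v)$, $v\notin\Sigma$, and it is not identically zero. By Lemma 4.1 and Schur's lemma, for $r<n$ there is then a unique continuous positive semi-definite form $B_{S,\Sigma}$ on $\Pi_\Sigma$ with
\begin{equation}\label{fac}
B_S(u\otimes u')=B_{S,\Sigma}(u)\,B_S^\Sigma(u').
\end{equation}
Our task is to identify $B_{S,\Sigma}$. No local uniqueness at the places in $\Sigma$ will be used.

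Call $T\in\Sym_n(K)^\times$ {\it good} if $L(1/2,\tau\otimes\chi_T)\ne0$. This depends only on the square class of $\det T$. Call $T$ and $T'$ {\it adjacent} if they represent over $K$ a common non-singular matrix of size $n-1$.

\begin{lem}
Let $T$ and $T'$ be good and equivalent over $K_\Sigma$. Then there is a good $T''$, equivalent to them over $K_\Sigma$, which is adjacent to both.
\end{lem}

\begin{proof}
Let $d$ and $d'$ be the determinants. Let $\Sigma_1$ be a non-empty finite set of places, disjoint from $\Sigma$, such that $T$ and $T'$ are unimodular outside $\Sigma\cup\Sigma_1$. The root number of a quadratic twist of $\tau$ depends only on the components of the character in $\Sigma$. By \cite[Theorem B]{FH}, any local conditions at finitely many places which force the root number to be $1$ are met by a twist with non-zero central value. We may thus choose $d''\in K^\times$ such that matrices of determinant $d''$ are good, $d''/d$ is a square in $K_\Sigma$, and at each $v\in\Sigma_1$ the square class of $d''$ differs from those of $-1$, $d$ and $d'$.

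At the places in $\Sigma_1$ both Hasse invariants occur with determinant $d''$. Hence there is a $T''$ of determinant $d''$ which is equivalent to $T$ over $K_\Sigma$, and to $1_{n-1}\perp d''$ at each place outside $\Sigma\cup\Sigma_1$.

If $d''/d$ is a square at $v$, then $T''$ and $T$ are equivalent over $K_v$. If not, then $v$ is finite and the anisotropic kernel of $T\perp(-T'')$ over $K_v$ is binary. By the Hasse-Minkowski theorem, $T\perp(-T'')$ has Witt index at least $n-1$ over $K$. Splitting off common values one at a time, we see that $T$ and $T''$ are adjacent. The same argument applies to $T'$.
\end{proof}

\begin{prop}
There are continuous positive semi-definite forms $Q_T$ on $\Pi_\Sigma$, for $T\in\Sym_n(K_\Sigma)^\times$, with the following properties.

{\rm (1)} $Q_T(\bn(z)u,u)=\psi(\tr\,Tz)Q_T(u)$ and $Q_T(\bmm(g)u)=|\det g|^{n+1}Q_{T[g]}(u)$ for $z\in\Sym_n(K_\Sigma)$ and $g\in GL_n(K_\Sigma)$.

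{\rm (2)} $B_T(u\otimes u')=\frac12Q_T(u)B_T^\Sigma(u')$ for $T\in\Sym_n(K)^\times$.

{\rm (3)} $B_{S,\Sigma}(u)=\int_{T\supset S}Q_T(u)\,dT$ for $S\in\Sym_{n-1}(K)^\times$.
\end{prop}

\begin{proof}
Fix $S\in\Sym_{n-1}(K)^\times$ and $\varphi=u\otimes u'$, and take $\Sigma'$ large. By Lemma 4.1, Theorem 3.1 applies to each $h_{\bmm(\hat x)\varphi}$, with $\tau'=\tau\otimes\chi_S$ and with $\Sigma'$ in place of $\Sigma$. Since $|\det2S|_{\Sigma'}=1$, formula \eqref{theta2} shows that the spectral measure of $\varphi$ for $B_S$ and $Z_n(K_{\Sigma'})$ has a continuous density on the non-singular $T\supset S$, whose value at $S\perp\xi$ is $W_\xi(h_\varphi)$.

We compare this with \eqref{fac} and \eqref{loc}. As each $B_{T,v}$ is non-zero, the spectral measure of $u$ for $B_{S,\Sigma}$ has a density $Q_T^S(u)$ on the non-singular $T\supset S$ over $K_\Sigma$, continuous in $T$ and in $u$. Moreover, for $T=S\perp\xi$,
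\[
W_\xi(h_\varphi)=Q_T^S(u)\,\frac{\LL_1^{\Sigma'}(\tau\otimes\chi_S)}{\LL_n^{\Sigma'}(\tau)}\prod_{v\in\Sigma'\setminus\Sigma}B_{T,v}(u_v).
\]
Since $B_{S,\Sigma}$ is $J_{n-1}(K_\Sigma)$-invariant, $Q^S$ satisfies (1) for all $z$ and for all $g$ fixing $e_1,\dots,e_{n-1}$. As $\chi_S\chi_\xi=\chi_{S\perp\xi}$, Theorem 3.1 gives
\begin{equation}\label{star}
B_T(u\otimes u')=\tfrac12Q_T^S(u)\,B_T^\Sigma(u')\qquad(T\in\Sym_n(K)^\times,\ T\supset S).
\end{equation}

Next we glue the families $Q^S$. If $T$ is good, then $B_T^\Sigma\ne0$. By \eqref{star}, after a rational change of basis, there is a unique form $Q_T$ satisfying (2), and it equals $Q_T^S$ whenever $T\supset S$. By \eqref{eqv}, \eqref{loc} and the product formula, these forms satisfy (1) for $g\in GL_n(K)$. In particular $Q_T$ is invariant under $SO(T)(K)$, hence under its closure $SO(T)(K_\Sigma)$. In a basis where $T=S\perp\xi$, it is also invariant under $1_{n-1}\perp\varepsilon$ for $\varepsilon\in\{\pm1\}^\Sigma$. It is therefore invariant under $O(T)(K_\Sigma)$, and extends uniquely to a family satisfying (1) on the $GL_n(K_\Sigma)$-orbit of $T$.

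Two adjacent good matrices in the same orbit give the same family. Indeed, we may take them to be $S\perp\xi$ and $S\perp\xi a^2$ with $a\in K_\Sigma^\times$, and use the equivariance of $Q^S$. By Lemma 4.3, all good matrices in an orbit give the same family. On the orbits containing no good matrix we put $Q_T=0$. Then (1) holds. So does (2), both sides being zero if $T$ is not good.

For (3) it suffices to show that $Q^S_T=Q_T$ for all $T\supset S$ in a given orbit ${\mathcal O}$. If ${\mathcal O}$ contains a good matrix of determinant $d$, then every such $T$ is equivalent to the good matrix $S\perp(d/\det S)$ under an element fixing $e_1,\dots,e_{n-1}$. The equality follows in this case.

Suppose that ${\mathcal O}$ contains no good matrix. Let $\phi$ be a smooth function with compact support in ${\mathcal O}$. Convolving $u$ over $Z_n(K_\Sigma)$ with the Fourier transform of $\phi$, we get $u_1\in\Pi_\Sigma$ with
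\[
(u_1\otimes u')_T(1)=\phi(T)\,(u\otimes u')_T(1)\qquad(T\in\Sym_n(K)).
\]
By \eqref{star} these numbers vanish for all $T\supset S$. Hence $(u_1\otimes u')_S(1)=0$ for all $u'$. As $J_{n-1}(K)$ is dense in $J_{n-1}(K_\Sigma)$, the function $(u_1\otimes u')_S$ vanishes on $J_{n-1}(\A)$. Thus
\[
\int_{T\supset S}|\phi(T)|^2Q_T^S(u)\,dT=B_{S,\Sigma}(u_1)=0,
\]
and $Q^S_T=0$ on ${\mathcal O}$.
\end{proof}

\section{Integrals associated with local Siegel series}

\subsection{An explicit formula}

\begin{prop}
Let $|X_1|,|X_2|<q^{-n/2}$ and $S\in\Sym_r(K_v)^\times$. With $T$ of size $n$ and $D$ as in \eqref{Phi}, we have
\begin{multline*}
\int_{T\supset S}b_v(T,X_1)b_v(T,X_2)\,dT=b_v(0_m,q^rX_1X_2)\\
\times\sum_D\sigma_m(D)\,(q^{r+1}X_1X_2)^{2\nu(\det D)}\,b_v(S[D^{-1}],X_1)\,b_v(S[D^{-1}],X_2).
\end{multline*}
\end{prop}

\begin{proof}
The function $b_v(\cdot,X)$ is holomorphic in $|X|<q^{-n/2}$ with values in $L^2$, and the left side is constant on the open $GL_r(\oo_v)$-orbit of $S$. Hence both sides are holomorphic in $(X_1,X_2)$, and we may assume that $X_i=q^{-s_i}$ with large integers $s_i$.

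Let $L_i$ be the sum of $s_i$ hyperbolic planes over $\oo_v$. Write $G(x)$ for the half-integral Gram matrix of a tuple $x$ of vectors. The map $G$ is submersive at linearly independent tuples, and we give its fibers there the quotient measures. Then $b_v(T,X_i)$ is the volume of $\{x\in L_i^n\mid G(x)=T\}$, that is, the local density.

Put $L=L_1\perp(-L_2)$, and write $x=(x_1,x_2)$ for tuples in $L$. By Fubini's theorem the left side is the volume of
\[
\{(x,y)\in L^r\times L^m\mid G(x_1)=G(x_2)=S,\ \ y\text{ is orthogonal to }x,\ \ G(y)=0\},
\]
where $G(x_i)$ is computed in $L_i$. The points at which $(x_1,y_1)$ has a singular Gram matrix form a null set.

Fix $x$. It spans a totally isotropic sublattice, and $x=x'D_x$ with $x'$ primitive. The tuple $x'$ is half of a basis of a sum of $r$ hyperbolic planes in $L$, whose complement is a sum of $s_1+s_2-r$ hyperbolic planes. Hence the volume of the set of $y$ is
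\[
|\det D_x|_v^{-m}\,b_v(0_m,q^{r-s_1-s_2}).
\]
The first factor counts the $m$-tuples in $D_x^{-1}\oo_v^r/\oo_v^r$. Sorting them by the submodule they generate, we see that it is the sum of $\sigma_m(D)$ over those $D$ with $xD^{-1}\in L^r$. Finally, the volume of $\{x_i\in L_i^rD\mid G(x_i)=S\}$ is $|\det D|_v^{2s_i-r-1}b_v(S[D^{-1}],X_i)$. Multiplying these two volumes and summing over $D$ gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem 4.2]
Let $n$ be even. On the open cell, the spherical sections of ${\mathcal I}_n(\mu_v^{\pm1})$ are $X_\pm^{e(z)}$. For $T$ of size $n$, Plancherel's theorem gives
\[
\beta_v(T)=b_v(T,X_+)\,b_v(T,X_-)/b_v(0_n,q^{-n-1}).
\]
Since $X_+X_-=q^{-n-1}$, it follows from \eqref{loc}, \eqref{b0} and Proposition 5.1 that
\begin{equation}\label{beta}
\beta_v(S)=\prod_{j=m+1}^n\frac1{1+q^{-j}}\ \sum_D\sigma_m(D)|\det D|_v^{2m}\prod_\pm b_v(S[D^{-1}],X_\pm).
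\end{equation}
We substitute \eqref{bF}. We have $(1+q^{-j})^{-1}=\zeta_v(2j)/\zeta_v(j)$ and
\[
\prod_\pm(1-X_\pm)=L_v\Bigl(\frac{n+1}2,\tau\Bigr)^{-1},\qquad \prod_\pm(1-q^{2i}X_\pm^2)=\frac{\zeta_v(n+1-2i)}{L_v(n+1-2i,\tau,\Ad)}.
\]
For $1\le i\le[r/2]$, the numbers $n+1-2i$ are the odd integers $j$ with $m<j\le n$. For even $r$, the denominators in \eqref{bF} contribute $L_v((m+1)/2,\tau\otimes\chi_S)$. This proves the theorem for even $n$.

Let $n$ be odd, and let $\beta_v'$ be the function belonging to ${\mathcal I}_{n+1}(\mu_v)$. For the index $(-1)$, the quotient of this representation in Lemma 4.1 is $\omega_{(-1)}\otimes{\mathcal I}_n(\mu_v)$. The image of the spherical vector has squared norm $\beta_v'(-1)\ne0$. Being fixed by $J_1(\oo_v)$, it is a multiple of the tensor product of the characteristic function of $\oo_v^n$ and $u_v^0$. Comparing spectral measures in the coordinates $((-1)\perp\Xi)[\hat x]$, we get
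\[
\beta_v(S)=\beta_v'((-1)\perp S)/\beta_v'(-1).
\]
The assertion thus follows from the even case.
\end{proof}

\subsection{A mean value}
For rational non-singular $S$ of size less than $n$, put $\beta^\Sigma(S)=\prod_{v\notin\Sigma}\beta_v(S)$.

\begin{lem}
Let $r\le n-2$, let $S\in\Sym_r(\oo_\Sigma)^\times$, and let $g$ be a continuous function on $K_\Sigma^\times$ with compact support. Then
\[
\lim_{t\to0}|t|_\A^2\sum_{0\ne\xi\in\oo_\Sigma}\beta^\Sigma(S\perp\xi)\,g(\xi t^2)=\beta^\Sigma(S)\int_{K_\Sigma}g(\xi)\,d\xi.
\]
\end{lem}

\begin{proof}
We first claim that, for $v\notin\Sigma$ and $0\ne\xi\in\oo_v$,
\begin{equation}\label{est}
|\beta_v(S\perp\xi)-1|\le\epsilon_v(\xi):=Cq^{-5/4}+Cq^{-1/4}\,{\bf 1}_{\nu(\xi)>0},
\end{equation}
with $C$ depending only on $n$. The quotient of $L$-factors in Theorem 4.2 is $1+O(q^{-5/4})$, because $S\perp\xi$ has size less than $n$. To bound $\Phi_v$ we may assume that $n$ is even. Put $Y=q^{(r+2)/2}X$. As $S$ is unimodular, the classical formulas for the density of representations of a number by a unimodular lattice give
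\[
F_v(S\perp\xi,X)=\sum_{j=0}^{\nu(\xi)}(\xi_v(S)Y)^j\quad\text{or}\quad\sum_{j=0}^{e}Y^{2j}-\xi_v(S\perp\xi)\,q^{-1/2}\sum_{j=0}^{e-1}Y^{2j+1},
\]
according as $r$ is even or odd, where $e=[\nu(\xi)/2]$. At $X=X_\pm$ we have $|Y|\le q^{-1/4}$. Only the matrices $D=1_r\perp\varpi^j$, with $\varpi$ a prime element, contribute to $\Phi_v(S\perp\xi)$, and their weights are at most $q^{-j}$. Hence $\Phi_v(S\perp\xi)=1+O(q^{-1/4})$, and it equals $1$ if $\xi$ is a unit. This proves \eqref{est}.

Now replace $\beta^\Sigma$ on both sides by the product over a finite set $\Sigma_1$ of places outside $\Sigma$. This product is bounded and almost everywhere continuous in $\xi\in\prod_{v\in\Sigma_1}\oo_v$. The left side is then a limit of Riemann sums, and the formula holds because $\int_{\oo_v}\beta_v(S\perp\xi)\,d\xi=\beta_v(S)$ by \eqref{loc}.

The error made in the $\xi$-th term is at most $|g(\xi t^2)|$ times
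\[
\prod_{v\notin\Sigma}(1+\epsilon_v(\xi))-\prod_{v\in\Sigma_1}(1+\epsilon_v(\xi)).
\]
Uniformly in the ideal ${\mathfrak a}\subset\oo_\Sigma$, there are $O(|t|_\A^{-2}/N{\mathfrak a})$ non-zero $\xi\in{\mathfrak a}$ with $g(\xi t^2)\ne0$. Expanding the products, we find that the total error is
\[
\ll\prod_{v\notin\Sigma}(1+2Cq_v^{-5/4})-\prod_{v\in\Sigma_1}(1+2Cq_v^{-5/4}),
\]
uniformly in $t$. This tends to zero as $\Sigma_1$ increases.
\end{proof}

\section{Proof of Theorems 2.1 and 2.2}

\begin{proof}[{\bf Proof of Theorem 2.2}]
For $S\in\Sym_r(K_\Sigma)^\times$ put
\[
Q_S(u)=\int_{T\supset S}Q_T(u)\,dT\in[0,\infty],
\]
with $Q_T$ as in Proposition 4.4. Then $Q_S(\bmm(g)u)=|\det g|^{r+1}Q_{S[g]}(u)$. We prove by descending induction on $r\le n-1$ that
\begin{equation}\label{ind}
B_{S,\Sigma}=Q_S\qquad\text{for all }S\in\Sym_r(K)^\times.
\end{equation}
Every $GL_r(K_\Sigma)$-orbit of non-singular matrices contains a rational point. So \eqref{ind} implies that $Q_S(u)$ is finite and continuous on $\Sym_r(K_\Sigma)^\times$. For $r=n-1$, \eqref{ind} is Proposition 4.4 (3).

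Let $r\le n-2$, assume \eqref{ind} for $r+1$, and fix $S$. If we add a place $v$ to $\Sigma$ and replace $Q_T$ by $Q_T\otimes B_{T,v}$, then by \eqref{loc} both sides of \eqref{ind} are tensored with the non-zero form $B_{S,v}$. We may therefore assume that $S$ is unimodular outside $\Sigma$, so that $\beta^\Sigma(S)\ne0$. Let $\varphi=u\otimes\bigotimes u_v^0$, and let $\rho$ be its spectral measure for $B_S$ and $Z_{r+1}$. It is carried by $\{T\supset S\}$, and its total mass is $B_{S,\Sigma}(u)\beta^\Sigma(S)$.

We claim that the singular matrices have $\rho$-measure zero. Otherwise, by \eqref{theta2}, there are $v\in\Sigma$ and $x$ such that $\{\Xi_{11,v}=0\}$ has positive $\rho_x$-measure. Then $h_{\bmm(\hat x)\varphi}$ has a non-zero component fixed by a long root subgroup over $K_v$. By \cite{HM} and strong approximation, this component is a constant function. Hence the map sending $\varphi'\in\Pi$ to the function $x\mapsto\langle h_{\bmm(\hat x)\varphi'},1\rangle$ is a non-zero $J_r$-map from $\Pi$ to $\omega_S$. This contradicts Lemma 4.1 at any place outside $\Sigma$, and the claim follows.

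Let $\phi$ be continuous with compact support in $\Sym_{r+1}(K_\Sigma)^\times$. The term $\xi=0$ does not contribute to $\int\phi\,d\rho^t$. For $\xi\ne0$, the induction hypothesis gives
\[
B_{S\perp\xi}(\bmm(\hat xa_t)\varphi)=|t|_\A^{r+2}\,Q_{(S\perp\xi)[\hat xa_t]}(u)\prod_{v\notin\Sigma}\beta_v((S\perp\xi)[\hat x_v]).
\]
The last product vanishes unless $\xi$ and $x$ are integral outside $\Sigma$, and then it equals $\beta^\Sigma(S\perp\xi)$. We have $(S\perp\xi)[\hat xa_t]=(S\perp\xi t^2)[\widehat{xt}]$. Replacing $x$ by $xt^{-1}$, we obtain
\[
\int\phi\,d\rho^t=|t|_\A^2\sum_{0\ne\xi\in\oo_\Sigma}\beta^\Sigma(S\perp\xi)\,g(\xi t^2),
\]
where
\[
g(\xi)=\int_{K_\Sigma^r}\phi((S\perp\xi)[\hat x])\,Q_{(S\perp\xi)[\hat x]}(u)\,dx.
\]
Let $t\to0$. Since $|\det2S|_\Sigma=1$, Proposition 3.2 and Lemma 5.2 yield
\[
\int\phi\,d\rho=\beta^\Sigma(S)\int_{T\supset S}\phi(T)\,Q_T(u)\,dT,
\]
with $T$ of size $r+1$. By the claim, the total mass of $\rho$ is $\beta^\Sigma(S)Q_S(u)$. This proves \eqref{ind}.

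For $r=0$, \eqref{ind} says that $\langle\varphi,\varphi\rangle=\int Q_T(u)\,dT$, with $T$ of size $n$. By polarization and Proposition 4.4 (1), $Q_S(u)$ is, for every $r$, the function $Q_S(\varphi)$ described in the theorem. The formula for $B_S(\varphi)$ now follows from Theorem 4.2, together with \eqref{fac} and \eqref{ind} if $r<n$, and with Proposition 4.4 (2) if $r=n$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem 2.1}]
Take $K=\Q$, $\psi_\infty(x)=e^{2\pi ix}$ and $\Sigma=\{\infty,2\}$. Let $\varphi$ be the adelic form attached to $F=I_n(h)$. By \cite{Ik1} it generates an irreducible $\Pi$ with $\Pi_p\simeq{\mathcal I}_n(\mu_p)$ for all $p$, where $\tau$ corresponds to $f$.

The normalized matrix coefficient of a lowest weight vector of scalar weight $k$ at $\bn(z)$ is $\det(1-iz/2)^{-k}$. By Siegel's gamma integral, its spectral density on $\Sym_r({\bf R})$ is supported on the positive definite matrices, where it equals
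\begin{align*}
\beta_\infty(S)&=\frac{2^{-r(r-1)/2}(4\pi)^{rk}(\det S)^{k-(r+1)/2}e^{-4\pi\,\tr S}}{\pi^{r(r-1)/4}\prod_{j=m+1}^n\Gamma(l+j/2)}\\
&=\frac{2^{2r+r(r-1)/4}\det(2S)^{k-(r+1)/2}e^{-4\pi\,\tr S}}{\prod_{j=m+1}^n\Gamma_\C(l+j/2)}.
\end{align*}
Thus $Q_S(\varphi)=\langle\varphi,\varphi\rangle\beta_\infty(S)\beta_2(S)$. Theorem 4.2 applies at $2$ because $n$ is even.

Siegel's fundamental domain of degree $n$ has volume $V_n=2\prod_{j=1}^n2^{j-1}\Gamma_\C(j)\zeta(2j)$. For $1\le r\le n$ we have
\[
\langle\varphi,\varphi\rangle=\langle F,F\rangle/V_n,\qquad B_S(\varphi)=2e^{-4\pi\,\tr S}\langle\phi_S,\phi_S\rangle/V_m.
\]
For $r<n$ the factor $2$ occurs because $-1\in Sp_m(\Z)$ acts by $z\mapsto-z$. For $r=n$ we understand that $V_0=2$ and $\langle\phi_S,\phi_S\rangle=|c(S)|^2$.

Put ${\bf L}_m(\chi)=\Lambda_m(\chi)\prod_{j=1}^m\widetilde\Lambda_j$. The formula $\Gamma_\C(s)\Gamma_\C(s+1/2)=2^{3/2-2s}\Gamma_\C(2s)$ gives, with $m'=[(m+1)/2]$,
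\[
\LL_m^{\{\infty\}}(\tau\otimes\chi)\prod_{j=1}^m\Gamma_\C(j)\zeta(2j)\ \prod_{j=0}^m\Gamma_\C(l+j/2)=2^{m'(5/2-2l-m')}\,{\bf L}_m(\chi).
\]
Substituting these formulas in Theorem 2.2, we obtain for $1\le r\le n$
\begin{equation}\label{cl}
\frac{\langle\phi_S,\phi_S\rangle}{\langle F,F\rangle}=2^{b-\delta_{r,n}}\det(2S)^{k-(r+1)/2}\,\frac{{\bf L}_m(\chi_S)}{{\bf L}_n(1)}\prod_p\Phi_p(S),
\end{equation}
where
\[
b=\begin{cases}r(l+1)-rm/2-1&(r\text{ even}),\\ (r-1)l+r-(r+1)m/2&(r\text{ odd}).\end{cases}
\]

Apply this with $r=n$ to a matrix $T$ with $c(T)\ne0$. Here $\Phi_p(T)=|F_p(T,X_+)|^2$, so \eqref{Ik} gives
\[
|c_h(|{\mathfrak d}|)|^2=2^{n(l+1)-2}\,|{\mathfrak d}|^{l-1/2}\Lambda_0(\chi_T)\,\langle F,F\rangle/{\bf L}_n(1).
\]
Since $\widetilde\Lambda_1=2^{2l}\langle f,f\rangle$, the formula of Kohnen and Zagier \cite[Theorem 1]{KZ} reads
\[
|c_h(|{\mathfrak d}|)|^2=2^{3l-1}\,|{\mathfrak d}|^{l-1/2}\Lambda_0(\chi_T)\,\langle h,h\rangle/\widetilde\Lambda_1.
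\]
Hence
\[
\langle F,F\rangle/{\bf L}_n(1)=2^{-(n-3)l-n+1}\langle h,h\rangle/\widetilde\Lambda_1.
\]
This is the case $r=0$. Inserting it in \eqref{cl} gives the remaining cases.
\end{proof}

\begin{proof}[{\bf Proof of the Corollary}]
By \eqref{cl} and Theorem 4.2,
\[
\langle\phi_S,\phi_S\rangle=C(\det S)^{k-(r+1)/2}\prod_p\beta_p(S)
\]
with $C>0$ independent of $S$. The product over $p\nmid2\det(2S)$ lies between two positive constants.

(1) It suffices to show that $\beta_p(S)\asymp1$, uniformly in $p$ and $S$. Since $|X_\pm|\le p^{-r-1/2}$, the Siegel series in \eqref{beta} are bounded by $b_p(0_r,p^{-r-1/2})\ll1$. Since $m\ge r$, we also have
\[
\sum_D\sigma_m(D)|\det D|_p^{2m}\le\sum_D|\det D|_p^m=\prod_{i=0}^{r-1}(1-p^{i-m})^{-1}\ll1.
\]
For the lower bound, note that $\beta_p(T)\gg1$ if $T$ has size $n$ and $\det(2T)$ is a unit. Such a $T\supset S$ exists: add hyperbolic planes to $\left(\begin{smallmatrix}S&1_r/2\\1_r/2&0\end{smallmatrix}\right)$. As $\det(2T)$ is a polynomial of bounded degree, such $T\supset S$ form a set of measure $\gg1$. Now use \eqref{loc}.

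(2) Put $j=r-n/2$. Choose $S_0$ with $\phi_{S_0}\ne0$, and let $S=pS_0$ with a prime $p\nmid2\det(2S_0)$. A Siegel series is unchanged when its matrix is multiplied by a unit, so the factors at the other primes are those of $S_0$. All terms in \eqref{beta} are non-negative. It therefore suffices to show that $|b_p(pS_0,X)|\gg p^{j^2/2}$ for $|X|=p^{-(n+1)/2}$ and large $p$.

All matrices congruent to $pS_0$ modulo $p^2$ are equivalent, so only those $R$ with $p^2R$ integral contribute to the Siegel series. Sorting them by the rank $i$ of $p^2R$ modulo $p$, we get
\[
b_p(pS_0,X)=\sum_{i=0}^rg_i\,X^{2i}\,p^{ir-i(i-1)/2}\,P_{r-i}(X),\qquad P_s(X)=\sum_{B\in\Sym_s({\bf F}_p)}X^{{\rm rank}\,B},
\]
where $g_i$ is the coefficient of $X^i$ in $b_p(S_0,X)$. By \eqref{bF} we have $g_i\ll p^{ir/2}$.

The number of $B\in\Sym_s({\bf F}_p)$ of rank $e$ is asymptotic to $p^{es-e(e-1)/2}$ as $p\to\infty$. Hence $P_{r-i}(X)\ll p^{(j-i)^2/2}$, and $|P_r(X)|\sim p^{j^2/2}$, the matrices of rank $j$ dominating. The $i$-th term above is then $O(p^{j^2/2-i(m+1)/2})$. So the term $i=0$ dominates, and the assertion follows.
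\end{proof}

\end{document}
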